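# The distribution of Bessel hitting times via Poisson's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamana and Matsumoto expressed the distribution function of the first hitting time of a lower level by a Bessel process in terms of the zeros of the Macdonald function. We give a short proof of their theorem which covers all real indices at once and uses no contour integration.

## 1. Introduction.

This article is concerned with the time at which a Bessel process of index $\nu$, started at $a$, first reaches $b$. Its Laplace transform is a ratio of modified Bessel functions, and the problem is to invert it. For $a<b$ the ratio is meromorphic, and the inversion leads to the eigenvalue expansion of Kent [9]. For $0<b<a$ one has to deal with $K_\nu(cz)/K_\nu(z)$, $c=a/b$, which in general has both complex poles and a branch cut.

Byczkowski, Graczyk and Stós [2] and Byczkowski and Ryznar [3] obtained formulae for the density in the second case. Hamana and Matsumoto [6, Theorem 2.2] then found the formula for the distribution function which is our subject. Their proof, the only one we know of, has two branches.

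- For half-integer $\nu$ they integrate over a circle and use an identity for Bessel polynomials.
- For other $\nu$ they integrate over a keyhole contour. Its two straight sides are moved to the real axis by auxiliary contours, and two limits are taken in succession. This requires estimates on three large arcs, the evaluation of three small arcs, and the asymptotics of the jump at the origin.

Our purpose is to replace both branches by one observation. After its poles are subtracted, the function $e^{(c-1)z}K_\nu(cz)/K_\nu(z)$ is bounded and continuous on the closed upper half-plane, and its imaginary part has only one sign on the boundary. Poisson's formula recovers the function from this imaginary part, and the constant sign makes the resulting integrals converge without any estimate. Half-integer indices are simply those for which the imaginary part vanishes.

Several ingredients come from earlier work. The normalized ratio, its residues, its jump and the sign of the jump all appear in [3, 6], and the Gaussian integral in our last step is also used in [6]. Reading off an integral representation from boundary values is a standard method for Pick functions; see Pedersen [11]. Ismail [7] represented ratios of Bessel functions as Stieltjes transforms in the variable $z^2$. His representation leads to a different formula for the hitting time, with an oscillating kernel and no zeros of $K_\nu$; see Chiba [4, Section 2]. We use no result of these papers.

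In Section 2 we collect the classical facts that we need and state the theorem. Section 3 contains the proof.

## 2. The first hitting time of a lower level.

For $\nu\in\mathbb R$, the Bessel process with index $\nu$ is the diffusion with generator
$$
\frac12\frac{d^2}{dx^2}+\frac{2\nu+1}{2x}\frac d{dx}.
$$
We fix $0<b<a$ and write
$$
c=a/b>1,\qquad \mu=|\nu|.
$$
Let $\tau_{a,b}^{(\nu)}\in(0,\infty]$ be the first hitting time of $b$ for the process started at $a$. Its Laplace transform is classical (cf. [5, 8]):
$$
E\bigl[e^{-\lambda\tau_{a,b}^{(\nu)}}\bigr]
=c^{-\nu}\,\frac{K_\nu(a\sqrt{2\lambda})}{K_\nu(b\sqrt{2\lambda})},\qquad\lambda>0. \tag{2.1}
$$

We recall some textbook properties of the modified Bessel functions (cf. [10, §§10.25–10.40]). On $(0,\infty)$ the function $I_\mu$ is positive and increasing, and $K_\mu$ is positive and decreasing. The function $K_\nu=K_\mu$ is holomorphic on the Riemann surface of the logarithm and satisfies
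$$
zK_\nu'(z)=\nu K_\nu(z)-zK_{\nu+1}(z), \tag{2.2}
$$
$$
K_\mu(xe^{i\pi})=e^{-i\pi\mu}K_\mu(x)-i\pi I_\mu(x),\qquad x>0. \tag{2.3}
$$
Uniformly in $|\arg z|\le\pi$, we have
$$
K_\mu(z)\sim\sqrt{\frac{\pi}{2z}}\,e^{-z}\quad(z\to\infty),\qquad
K_\mu(z)\sim
\begin{cases}
\frac12\Gamma(\mu)(2/z)^{\mu}&\text{if }\mu>0,\\
-\log z&\text{if }\mu=0
\end{cases}
\quad(z\to0). \tag{2.4}
$$

The zeros of $K_\nu$ in $-\pi<\arg z\le\pi$ are finite in number, are simple, and have negative real parts. We denote them by $z_1,\dots,z_{N(\nu)}$. Moreover $N(\nu)=0$ exactly when $|\nu|<3/2$ (cf. [12, §15.7]). We put
$$
A_j=\frac{K_\nu(cz_j)}{z_jK_{\nu+1}(z_j)}
$$
and, for $x>0$,
$$
L_{\mu,c}(x)=
\frac{\cos(\pi\mu)\{I_\mu(cx)K_\mu(x)-I_\mu(x)K_\mu(cx)\}}
{K_\mu(x)^2+\pi^2I_\mu(x)^2+2\pi\sin(\pi\mu)K_\mu(x)I_\mu(x)},
$$
with $L_{\mu,c}\equiv0$ when $\cos(\pi\mu)=0$. By (2.3) the denominator equals $|K_\mu(xe^{i\pi})|^2$. The expression in braces is positive by the monotonicity of $I_\mu$ and $K_\mu$. Hence $L_{\mu,c}$ does not change sign.

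**Theorem 2.1** (Hamana and Matsumoto). *Let $\nu\in\mathbb R$ and $0<b<a$. For $\xi\ge c-1$ set*
$$
W(\xi)=c^{-\mu}-\sum_{j=1}^{N(\nu)}A_je^{z_j\xi}-\int_0^\infty\frac{L_{\mu,c}(x)}{x}\,e^{-x\xi}\,dx .
$$
*The integral converges absolutely, each term of $W$ is bounded, and for every $t>0$*
$$
P\bigl(\tau_{a,b}^{(\nu)}\le t\bigr)
=\Bigl(\frac ba\Bigr)^{\nu}\int_0^t\frac{a-b}{\sqrt{2\pi s^3}}\,e^{-\frac{(a-b)^2}{2s}}\,
W\Bigl(\frac{(a-b)\sqrt t}{b\sqrt s}\Bigr)\,ds. \tag{2.5}
$$

**Remark 2.2.** Written out term by term, (2.5) gives the four formulae of [6, Theorem 2.2]. The first term of $W$ always contributes, with the factor $(b/a)^{\nu+|\nu|}$. The other two behave as follows.

1. If $\nu=\pm1/2$, both the sum and the integral vanish.
2. If $|\nu|<3/2$ and $\nu\ne\pm1/2$, the sum is empty.
3. If $\nu-1/2$ is an integer and $\nu\neq\pm1/2$, the integral vanishes.
4. If $\nu-1/2$ is not an integer and $|\nu|>3/2$, both are present.

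## 3. The Macdonald ratio and the distribution function.

Let $H=\{z\,;\,\operatorname{Im}z\ge0\}$. Poisson's formula (cf. [1, Chapter 7]) states that a bounded continuous function $u$ on $H$, harmonic in the interior, satisfies
$$
u(w+iy)=\frac y\pi\int_{-\infty}^\infty\frac{u(s)}{(w-s)^2+y^2}\,ds,\qquad w\in\mathbb R,\ y>0.
$$
We use it in the following form.

**Lemma 3.1.** *Let $g$ be bounded and continuous on $H$, and holomorphic in its interior and near $(0,\infty)$. Suppose that, for $x>0$,*
$$
\operatorname{Im}g(x)=0,\qquad \operatorname{Im}g(-x)=-\pi\rho(x),
$$
*where $\rho$ does not change sign. Then $\int_0^\infty|\rho(x)|x^{-1}dx<\infty$ and*
$$
g(w)=g(0)-\int_0^\infty\frac{w\,\rho(x)}{x(w+x)}\,dx,\qquad w>0. \tag{3.1}
$$

*Proof.* For $w,y>0$, Poisson's formula gives
$$
\frac{\operatorname{Im}g(w+iy)}{y}=-\int_0^\infty\frac{\rho(x)}{(w+x)^2+y^2}\,dx .
$$
Since $g$ is real on $(0,\infty)$, the left hand side tends to $g'(w)$ as $y\downarrow0$. By monotone convergence,
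$$
g'(w)=-\int_0^\infty\frac{\rho(x)}{(w+x)^2}\,dx .
$$
Integrating over $(0,w)$ and using Tonelli's theorem, we obtain (3.1). Letting $w\to\infty$ in (3.1), we get $\int_0^\infty|\rho(x)|x^{-1}dx\le2\sup|g|$, again by monotone convergence. $\square$

From now on let
$$
\rho(x)=e^{-(c-1)x}L_{\mu,c}(x).
$$

**Theorem 3.2.** *The function $\rho(x)/x$ is integrable on $(0,\infty)$, and for $w>0$*
$$
e^{(c-1)w}\frac{K_\nu(cw)}{wK_\nu(w)}
=\frac{c^{-\mu}}{w}-\sum_{j=1}^{N(\nu)}\frac{A_je^{(c-1)z_j}}{w-z_j}
-\int_0^\infty\frac{\rho(x)}{x(w+x)}\,dx. \tag{3.2}
$$

*Proof.* For $-\pi<\arg z\le\pi$ put
$$
f(z)=e^{(c-1)z}\frac{K_\nu(cz)}{K_\nu(z)},\qquad
r(z)=\sum_{j=1}^{N(\nu)}A_je^{(c-1)z_j}\frac{z}{z-z_j}.
$$
We check that Lemma 3.1 applies to $g=f+r$.

By (2.2) we have $K_\nu'(z_j)=-K_{\nu+1}(z_j)$. Thus $f$ has at most a simple pole at $z_j$, with residue $-z_jA_je^{(c-1)z_j}$, and $r$ cancels it. By (2.4), $f(z)\to c^{-\mu}$ as $z\to0$ and $f(z)\to c^{-1/2}$ as $z\to\infty$. Hence $g$ is bounded and continuous on $H$, is holomorphic where the lemma requires, and satisfies $g(0)=c^{-\mu}$.

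The function $f$ is real on $(0,\infty)$. On the negative axis, (2.3) gives
$$
\operatorname{Im}\Bigl\{K_\mu(cxe^{i\pi})\,\overline{K_\mu(xe^{i\pi})}\Bigr\}
=-\pi\cos(\pi\mu)\{I_\mu(cx)K_\mu(x)-I_\mu(x)K_\mu(cx)\}.
$$
Dividing by $|K_\mu(xe^{i\pi})|^2$, we find that, away from the zeros of $K_\nu$,
$$
\operatorname{Im}f(-x)=-\pi\rho(x),\qquad x>0. \tag{3.3}
$$

The function $r$ is real on the real axis. Indeed, the non-real $z_j$ occur in conjugate pairs with conjugate residues, because $K_\nu(\bar z)=\overline{K_\nu(z)}$. A negative zero can occur only if $\cos(\pi\mu)=0$, as the real part of (2.3) shows. In that case $f$ is real on the negative axis by (3.3), so its residue there is real.

Therefore $\operatorname{Im}g(x)=0$ and $\operatorname{Im}g(-x)=-\pi\rho(x)$ for all $x>0$ (by continuity at a negative zero). Since $\rho$ does not change sign, Lemma 3.1 applies, and (3.1) divided by $w$ is (3.2). $\square$

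*Proof of Theorem 2.1.* For $\xi\ge c-1$ we have $|L_{\mu,c}(x)|e^{-x\xi}\le|\rho(x)|$ and $|e^{z_j\xi}|\le1$. By Theorem 3.2, the integral in $W$ therefore converges absolutely, and each term of $W$ is bounded. For $w>0$ we use
$$
\int_{c-1}^\infty e^{-w\xi}e^{z\xi}\,d\xi=e^{-(c-1)w}\,\frac{e^{(c-1)z}}{w-z}
$$
with $z=0$, $z=z_j$ and $z=-x$. By Fubini's theorem, (3.2) then reads
$$
\int_{c-1}^\infty e^{-w\xi}\,W(\xi)\,d\xi=\frac{K_\nu(cw)}{wK_\nu(w)}. \tag{3.4}
$$

The substitution $\xi=(c-1)\sqrt{t/s}$ turns the right hand side of (2.5) into
$$
F(t)=c^{-\nu}\,\frac{2b}{\sqrt{2\pi t}}\int_{c-1}^\infty e^{-\frac{b^2\xi^2}{2t}}\,W(\xi)\,d\xi ,
$$
which is bounded and continuous on $(0,\infty)$. Recall the Brownian resolvent formula
$$
\int_0^\infty e^{-\lambda t}\,\frac{e^{-y^2/2t}}{\sqrt{2\pi t}}\,dt=\frac{e^{-y\sqrt{2\lambda}}}{\sqrt{2\lambda}},\qquad y,\lambda>0 .
$$
Combining it with (3.4) for $w=b\sqrt{2\lambda}$, we get
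$$
\int_0^\infty e^{-\lambda t}F(t)\,dt
=\frac{2b\,c^{-\nu}}{\sqrt{2\lambda}}\int_{c-1}^\infty e^{-w\xi}\,W(\xi)\,d\xi
=\frac{c^{-\nu}}{\lambda}\,\frac{K_\nu(a\sqrt{2\lambda})}{K_\nu(b\sqrt{2\lambda})}.
$$
By (2.1) this is the Laplace transform of $t\mapsto P(\tau_{a,b}^{(\nu)}\le t)$. Two bounded right-continuous functions with the same Laplace transform coincide, so (2.5) holds for every $t>0$. $\square$

**Remark 3.3.** Both sides of (3.2) are meromorphic in $|\arg w|<\pi$, so the identity extends to that domain. This recovers the decomposition of the ratio in [6, Theorem 3.3] as well.

## References

1. S. Axler, P. Bourdon and W. Ramey, *Harmonic Function Theory*, 2nd ed., Springer, New York, 2001.
2. T. Byczkowski, P. Graczyk and A. Stós, Poisson kernels of half-spaces in real hyperbolic spaces, *Rev. Mat. Iberoam.* **23** (2007), 85–126.
3. T. Byczkowski and M. Ryznar, Hitting distributions of geometric Brownian motion, *Studia Math.* **173** (2006), 19–38.
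4. S. Chiba, Bessel hitting-time tails: all-order expansions and critical crossover, arXiv:2612.08067.
5. R. K. Getoor and M. J. Sharpe, Excursions of Brownian motion and Bessel processes, *Z. Wahrsch. Verw. Gebiete* **47** (1979), 83–106.
6. Y. Hamana and H. Matsumoto, The probability distributions of the first hitting times of Bessel processes, *Trans. Amer. Math. Soc.* **365** (2013), 5237–5257; arXiv:1106.6132.
7. M. E. H. Ismail, Integral representations and complete monotonicity of various quotients of Bessel functions, *Canad. J. Math.* **29** (1977), 1198–1207.
8. J. T. Kent, Some probabilistic properties of Bessel functions, *Ann. Probab.* **6** (1978), 760–770.
9. J. T. Kent, Eigenvalue expansions for diffusion hitting times, *Z. Wahrsch. Verw. Gebiete* **52** (1980), 309–319.
10. F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010.
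11. H. L. Pedersen, Special functions from a complex viewpoint, arXiv:2502.04962.
12. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
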